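\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\area}{\mathrm{area}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{birkhoff}{\sc Birkhoff's minimax principle}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{rem}[thm]{\sc Remark}

\title{A sweepout proof of the sharp systolic inequalities for Riemannian and Finsler spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbondandolo, Bramham, Hryniewicz and Salom\~ao that the Zoll metrics are precisely the maximizers of the systolic ratio among spheres of revolution, and of its extension to the Finsler metrics obtained by adding a rotational wind. Both inequalities follow from one explicit sweepout by broken spirals and from Fubini's theorem. The geodesic equations are needed only in the discussion of equality.
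\end{abstract}

\section*{Introduction}

For a Riemannian two-sphere $S$, let $\ell_{\min}(S)$ be the least length of a non-constant closed geodesic. Croke \cite{cro88} found a universal upper bound for the systolic ratio
\[
\rho_{\rm sys}(S) := \frac{\ell_{\min}(S)^2}{\area(S)}.
\]
One calls $S$ Zoll when its unit speed geodesics are all periodic, with a common minimal period. Such spheres have systolic ratio $\pi$, see \cite{wei74}, and they maximize this ratio locally \cite{abhs18}, though not globally. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs21} discovered that they are global maximizers among spheres of revolution, that is, among smooth spheres in $\R^3$ which are preserved by the rotations about the $z$-axis.

\begin{mainthm}
\label{thm1}
Every sphere of revolution $S$ satisfies $\rho_{\rm sys}(S)\leq \pi$, and equality holds exactly when $S$ is Zoll.
\end{mainthm}

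They also proved a Finsler generalization. Write $\theta$ for the angle of rotation and $r_{\max}$ for the radius of the largest parallel of $S$. For $|a|<1/r_{\max}$, let $G_a$ be the Finsler metric whose unit disk $B_p\subset T_pS$ is the Riemannian unit disk translated by the wind $W_a:=a\,\partial_\theta$. Thus $G_0$ is the Riemannian norm. The Busemann--Hausdorff and the Holmes--Thompson areas of $(S,G_a)$ are
\[
\area_{\rm BH}(S,G_a) := \int_S \frac{\pi}{|B_p|}\, dA(p), \qquad \area_{\rm HT}(S,G_a) := \int_S \frac{|B_p^*|}{\pi}\, dA(p),
\]
where $B_p^*\subset T_p^*S$ is the polar of $B_p$, and $|\cdot|$ and $dA$ are the area measures defined by the Riemannian metric. Dividing the square of the least length $\ell_{\min}(S,G_a)$ of a non-constant closed geodesic of $G_a$ by these areas gives two systolic ratios, $\rho_{\rm sys}^{\rm BH}$ and $\rho_{\rm sys}^{\rm HT}$.

\begin{mainthm}
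\label{thm2}
For every sphere of revolution $S$ and every $a$ with $|a|<1/r_{\max}$,
\[
\rho_{\rm sys}^{\rm HT}(S,G_a) \leq \rho_{\rm sys}^{\rm BH}(S,G_a) \leq \pi.
\]
Equality holds on the left exactly when $a=0$, and on the right exactly when $a=0$ and $S$ is Zoll.
\end{mainthm}

The proof in \cite{abhs21} studies the first return map of the geodesic flow to the Birkhoff annulus of a shortest equator. A short closed geodesic is found as a critical point of a generating function of this map. This requires determining the boundary values of that function, accounting for the orbits which miss the annulus, and carrying out a second critical point analysis when $a\neq 0$. Lange and Soethe \cite{ls21} extended Theorem \ref{thm1} to spindle orbifolds. Vialaret \cite{via24}, again by means of a surface of section, extended it to a class of $S^1$-invariant contact forms, and so obtained the Holmes--Thompson inequality for all Finsler metrics of revolution. For further uses of the generating function, see \cite{am26}.

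Our purpose is to prove both theorems without a return map. The argument also sharpens the second inequality of Theorem \ref{thm2} to
\begin{equation}
\label{sharper}
\rho_{\rm sys}^{\rm BH}(S,G_a) \leq \pi - \frac{|a|}{2}\, \ell_{\min}(S,G_a).
\end{equation}
Apart from Clairaut's description of geodesics, the only result which we import is Birkhoff's minimax principle, the classical tool for showing that a two-sphere has a closed geodesic at all. It involves neither area nor symmetry.

\medskip

Let us outline the proof for $a=0$. Write the metric as $r(s)^2d\theta^2+ds^2$, and set
\[
I(\kappa) := 2\int_{\{r>\kappa\}} \sqrt{1-\kappa^2/r(s)^2}\, ds, \qquad \kappa>0.
\]
We shall show that
\begin{equation}
\label{twofacts}
\area(S) = 4\int_0^\infty I(\kappa)\, d\kappa \qquad \mbox{and} \qquad \ell_{\min}(S) \leq 2\pi\kappa + I(\kappa) \quad \forall \kappa>0.
\end{equation}
The second fact says that the region under the graph of $I$ contains a right triangle with legs $\ell_{\min}$ and $\ell_{\min}/2\pi$. The first one then gives $\area(S)\geq \ell_{\min}^2/\pi$.

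The identity in (\ref{twofacts}) is Fubini's theorem. For the inequality, we join the poles by a spiral which stays close to the direction of the geodesics with Clairaut constant $\kappa$ where $r>\kappa$, and is almost horizontal elsewhere. Any half-turn of this spiral forms a loop together with its mirror image, and up to a small error this loop has length at most $2\pi\kappa+I(\kappa)$. Sliding the half-turn from one pole to the other sweeps out the sphere, and Birkhoff's principle applies. The wind merely divides the bound by $1+|a|\kappa$.

The function $I$ is the classical radial action of the geodesic flow. For $\kappa$ below the radius of a shortest equator, $2\pi\kappa+I(\kappa)$ is the generating function of \cite[Lemma 4.3]{abhs21}, up to a rescaling of the variable. The idea of comparing its integral with that of a piecewise linear function is taken from that paper, where its quotient by $1+|a|\kappa$ also appears, in the proof of Lemma 7.1. Our contribution is the sweepout. It shows directly that \emph{every} value of this function, critical or not, bounds $\ell_{\min}$ from above, whatever the number and the nature of the equators.

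\section{The area of a sphere of revolution}

Let $s\in[0,D]$ be the arc length along a meridian of $S$, measured from the south pole to the north pole, and let $r(s)$ and $z(s)$ be the distance from the axis and the height. The smooth map
\[
\Phi: \R/2\pi\Z\times[0,D] \rightarrow S, \qquad \Phi(\theta,s) = \bigl(r(s)\cos\theta, r(s)\sin\theta, z(s)\bigr),
\]
collapses the boundary circles to the poles. Elsewhere it defines coordinates in which the metric is $r(s)^2d\theta^2+ds^2$. For $\kappa>0$ we put
\[
q_\kappa(s) := \begin{cases} \sqrt{1-\kappa^2/r(s)^2} & \mbox{if } r(s)>\kappa, \\ 0 & \mbox{if } r(s)\leq\kappa, \end{cases}
\qquad \mbox{so that} \qquad I(\kappa) = 2\int_0^D q_\kappa(s)\, ds.
\]
Both functions are continuous. Moreover, $I(\kappa)>0$ for $\kappa<r_{\max}$ and $I(\kappa)=0$ for $\kappa\geq r_{\max}$.

\begin{lem}
\label{area}
The area of $S$ equals $4\int_0^\infty I(\kappa)\, d\kappa$.
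\end{lem}

\begin{proof}
For fixed $s$, the integral $\int_0^\infty q_\kappa(s)\,d\kappa$ is the area $\pi r(s)/4$ of a quarter of an ellipse with semi-axes $r(s)$ and $1$. Hence $4\int_0^\infty I(\kappa)\,d\kappa = 2\pi\int_0^D r(s)\,ds = \area(S)$.
\end{proof}

\section{Sweepouts by broken spirals}

By a \emph{sweepout} of $S$ we mean a family of loops $c_t:\R/2\pi\Z\rightarrow S$, $t\in[t_0,t_1]$, which is continuous in the $H^1$-topology, begins and ends with a constant loop, and induces a map $S^2\rightarrow S$ of degree $\pm 1$. The length of a loop $c$ in a Finsler metric $G$ is $\ell_G(c):=\int G(\dot c)\,d\theta$.

\begin{birkhoff}
Let $G$ be a Finsler metric on the two-sphere $S$, reversible or not, and let $\{c_t\}$ be a sweepout. Then $G$ has a non-constant closed geodesic of length at most $\max_t \ell_G(c_t)$.
\end{birkhoff}

See \cite{bir17,kli78}, and \cite{mer77,rad04} for the Finsler setting. The principle is often stated for the energy. To pass to the length, reparametrize $c_t$ on $[0,1]$ proportionally to the measure $(G(\dot c_t)+\delta)\,d\theta$, so that its speed is at most $\ell_G(c_t)+2\pi\delta$, and let $\delta\downarrow 0$.

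The reflection $\theta\mapsto-\theta$ is an isometry from $G_a$ to $G_{-a}$, so in this section we take $0\leq a<1/r_{\max}$. We shall only use that $G_a$ is fiberwise convex and positively homogeneous, and that $G_a(u+W_a)=1$ for every Riemannian unit vector $u$.

\begin{lem}
\label{sweep}
For all $\kappa>0$ and $\varepsilon>0$, the sphere $S$ has a sweepout $\{c_t\}$ such that
\[
\ell_{G_a}(c_t) \leq \frac{2\pi\kappa+I(\kappa)}{1+a\kappa} + \varepsilon \qquad \forall t.
\]
\end{lem}

\begin{proof}
Write $q=q_\kappa$ and consider the continuous function
\[
m := \frac{r^2 q}{\kappa+ar^2} : [0,D]\rightarrow[0,+\infty).
\]
We claim that away from the poles
\begin{equation}
\label{pointwise}
G_a(\partial_\theta\pm m\,\partial_s) \leq \frac{\kappa+qm}{1+a\kappa}.
\end{equation}
Where $r>\kappa$, the vectors $u_\pm := (\kappa/r^2)\,\partial_\theta\pm q\,\partial_s$ have Riemannian norm one, and
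\[
u_\pm+W_a = \frac{\kappa+ar^2}{r^2}\,(\partial_\theta\pm m\,\partial_s), \qquad \kappa+qm = \kappa+\frac{r^2-\kappa^2}{\kappa+ar^2} = \frac{(1+a\kappa)\,r^2}{\kappa+ar^2}.
\]
So both sides of (\ref{pointwise}) equal $r^2/(\kappa+ar^2)$. Where $r\leq\kappa$, we have $m=0$, and the choice $u=\partial_\theta/r$ gives $G_a(\partial_\theta)=r/(1+ar)\leq\kappa/(1+a\kappa)$. The claim is proved.

Let $C$ be the maximum of $G_a$ on Riemannian unit vectors, and let $\delta:=\varepsilon/(2\pi C)$. Let $\sigma:[0,b]\rightarrow[0,D]$ be the inverse of the $C^1$-diffeomorphism $s\mapsto\int_0^s (m+\delta)^{-1}$, so that
\[
\sigma' = m(\sigma)+\delta.
\]
We extend $\sigma$ by $0$ on $(-\infty,0]$ and by $D$ on $[b,+\infty)$, and we define
\[
c_t(\theta) := \Phi\bigl(\theta,\sigma(t+|\theta|)\bigr), \qquad \theta\in[-\pi,\pi], \quad t\in[-\pi,b].
\]
These curves are closed and piecewise $C^1$. They depend continuously on $t$ in $H^1$, because $\sigma$ is Lipschitz and translations act continuously on $L^2$. The loops $c_{-\pi}$ and $c_b$ are the two poles. Replacing $|\theta|$ by $\lambda|\theta|$, with $\lambda\in[0,1]$, keeps these two loops fixed and deforms our family into the family of parallels, which has degree $\pm1$. Thus $\{c_t\}$ is a sweepout.

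For all but finitely many $\theta$, the velocity $\dot c_t(\theta)$ is either zero or $\partial_\theta\pm(m+\delta)\,\partial_s$. In both cases, (\ref{pointwise}) and the triangle inequality give
\[
G_a(\dot c_t(\theta)) \leq \frac{\kappa+q(\sigma)\,\sigma'}{1+a\kappa} + C\delta,
\]
where $\sigma$ and $\sigma'$ are evaluated at $t+|\theta|$. Integrating over $[-\pi,\pi]$, we find
\[
\ell_{G_a}(c_t) \leq \frac{1}{1+a\kappa}\left(2\pi\kappa+2\int_{\sigma(t)}^{\sigma(t+\pi)} q(s)\,ds\right)+\varepsilon \leq \frac{2\pi\kappa+I(\kappa)}{1+a\kappa}+\varepsilon. \qedhere
\]
\end{proof}

\begin{lem}
\label{triangle}
The number $\ell:=\ell_{\min}(S,G_a)$ satisfies
\begin{equation}
\label{lower}
I(\kappa) \geq \max\{\ell-(2\pi-a\ell)\kappa,\,0\} \qquad \forall\kappa>0,
\end{equation}
and
\begin{equation}
\label{main}
\ell^2 \leq \Bigl(\pi-\frac{a\ell}{2}\Bigr)\,\area(S).
\end{equation}
Equality holds in (\ref{main}) if and only if it holds in (\ref{lower}) for every $\kappa>0$.
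\end{lem}

\begin{proof}
Lemma \ref{sweep} and Birkhoff's principle give $(1+a\kappa)\,\ell\leq2\pi\kappa+I(\kappa)$, and (\ref{lower}) follows because $I\geq0$. As $I(r_{\max})=0$, the coefficient $2\pi-a\ell$ is positive. Integrating (\ref{lower}) and using Lemma \ref{area}, we get
\[
\frac{\area(S)}{4} \geq \frac{\ell^2}{2(2\pi-a\ell)},
\]
which is (\ref{main}). The last assertion holds because both sides of (\ref{lower}) are continuous.
\end{proof}

\begin{rem}
The same proof applies when $\ell$ is replaced by the Birkhoff width, that is, by the infimum of $\max_t\ell_{G_a}(c_t)$ over all sweepouts. In particular, the width of a sphere of revolution is at most $\sqrt{\pi\,\area(S)}$. For general Riemannian spheres, the area gives no upper bound on this width, see \cite{sab10}.
\end{rem}

\section{Proof of Theorem \ref{thm1}}

In this section $a=0$ and $\ell:=\ell_{\min}(S)$. Lemma \ref{triangle} already gives $\rho_{\rm sys}(S)\leq\pi$, with equality if and only if
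\begin{equation}
\label{equality}
I(\kappa)=\max\{\ell-2\pi\kappa,\,0\} \qquad \forall\kappa>0.
\end{equation}
To relate this condition to the Zoll property we use Clairaut's integration of the geodesic equations, which is classical, see \cite[Chapter 4]{bes78}. Along a unit speed geodesic the Clairaut constant $\kappa=r^2\dot\theta$ is conserved, and
\begin{equation}
\label{geod}
\dot s^2 = 1-\frac{\kappa^2}{r(s)^2}, \qquad \ddot s = \frac{\kappa^2 r'(s)}{r(s)^3}.
\end{equation}
In particular, the parallel at a critical point of $r$ is a closed geodesic, of length $2\pi r$.

\begin{lem}
\label{clairaut}
Assume that $2\pi r_{\max}=\ell$, and let $0<\kappa<r_{\max}$. Along every geodesic with Clairaut constant $\kappa$, the function $s$ is periodic and non-constant. Its minimal period $T(\kappa)$ and the increment $\Theta(\kappa)>0$ of $\theta$ over this period depend only on $\kappa$, and
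\[
T(\kappa) = I(\kappa)+\kappa\,\Theta(\kappa), \qquad I(\kappa)=\int_\kappa^{r_{\max}}\Theta(k)\,dk.
\]
\end{lem}

\begin{proof}
No closed geodesic is shorter than $2\pi r_{\max}$, so $r$ has no critical value in $(0,r_{\max})$. Hence $\{r\geq\kappa\}$ is an interval $[s_-,s_+]$, with $r>\kappa$ in its interior and $r'(s_-)>0>r'(s_+)$. By (\ref{geod}), $s$ oscillates periodically between $s_-$ and $s_+$, with $|\dot s|=q_\kappa(s)$. Therefore
\[
T(\kappa)=2\int_{\{r>\kappa\}}\frac{ds}{q_\kappa}, \qquad \Theta(\kappa)=2\int_{\{r>\kappa\}}\frac{\kappa\,ds}{r^2q_\kappa}.
\]
Where $r>\kappa$ we have
\[
\frac{1}{q_\kappa}=q_\kappa+\frac{\kappa^2}{r^2q_\kappa}, \qquad q_\kappa=\int_\kappa^{r}\frac{k\,dk}{r^2q_k}.
\]
Integrating these identities in $s$, with Tonelli's theorem for the second one, gives the two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to show that (\ref{equality}) holds if and only if $S$ is Zoll.

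Assume (\ref{equality}). Since $I$ is positive exactly on $(0,r_{\max})$, we have $2\pi r_{\max}=\ell$, and Lemma \ref{clairaut} applies. For almost every $\kappa\in(0,r_{\max})$ it yields
\[
\Theta(\kappa)=-I'(\kappa)=2\pi, \qquad T(\kappa)=I(\kappa)+2\pi\kappa=\ell.
\]
So the geodesics with Clairaut constant $\kappa$ are $\ell$-periodic, and by time reversal so are those with constant $-\kappa$. A unit vector at angle $\beta$ from $\partial_\theta$ has Clairaut constant $r\cos\beta$, so the initial vectors of these geodesics are dense in the unit tangent bundle. By continuity of the geodesic flow, all geodesics are $\ell$-periodic. None has a smaller period, by the definition of $\ell$. Thus $S$ is Zoll.

Conversely, assume that $S$ is Zoll, so that all geodesics have minimal period $\ell$. Looking at the largest parallel we see that $2\pi r_{\max}=\ell$, and Lemma \ref{clairaut} applies again. For $0<\kappa<r_{\max}$, a geodesic with Clairaut constant $\kappa$ closes up at time $\ell$, so there are positive integers $n$ and $j$ with $nT(\kappa)=\ell$ and $n\Theta(\kappa)=2\pi j$. Then
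\[
\ell=nI(\kappa)+2\pi j\kappa\geq I(\kappa)+2\pi\kappa.
\]
Together with (\ref{lower}), this proves (\ref{equality}) for $\kappa<r_{\max}$. For $\kappa\geq r_{\max}$ both sides of (\ref{equality}) vanish.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
As before, we may take $a\geq0$. Each $B_p$ is a translate of the unit disk, so $\area_{\rm BH}(S,G_a)=\area(S)$, and (\ref{main}) is the inequality (\ref{sharper}). Hence $\rho_{\rm sys}^{\rm BH}(S,G_a)<\pi$ when $a\neq0$, while the case $a=0$ is Theorem \ref{thm1}.

Finally, let $h:=ar<1$ be the norm of $W_a(p)$. In suitable orthonormal coordinates, $B_p^*=\{\xi\in\R^2 \mid \|\xi\|+h\xi_1\leq1\}$. By Jensen's inequality,
\[
|B_p^*|=\frac12\int_0^{2\pi}\frac{d\phi}{(1+h\cos\phi)^2}\geq\pi,
\]
with equality exactly when $h=0$. Therefore $\area_{\rm HT}(S,G_a)\geq\area(S)=\area_{\rm BH}(S,G_a)$, with equality exactly when $a=0$. This gives the inequality on the left and its equality case.
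\end{proof}

\end{document}
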